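\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\title{Gaussian, stable and Rosenblatt limits for the ratio estimator of the scaling function of multifractal measures and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the ratio estimator of the scaling function in the mixed asymptotic framework, at every order $q>0$, for multifractal random measures and for multifractal random walks with any Hurst index $H\in[1/2,1)$. Let $q_\chi$ be the critical order. For random measures, Lude\~na and Soulier [\textit{Bernoulli} \textbf{20} (2014) 334--376] proved asymptotic normality when $4q<q_\chi$. We show that it holds exactly when $2q\le q_\chi$. Between $q_\chi/2$ and $q_\chi$ the limit is stable with index $q_\chi/q$, at $q_\chi$ it is Cauchy, and beyond $q_\chi$ the estimator itself has a random limit. For fractional walks there is also a Rosenblatt regime, which begins at an explicit value of $H$ strictly larger than $3/4$. All the limits are proved to be nondegenerate.
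\end{abstract}

\section{Introduction}

Let $X$ be a process with stationary increments, and write $X(I)$ for its increment over an interval $I$. Multifractality means that, in a range of orders $q$,
\[
\E|X(I)|^q=m(q)|I|^{\zeta(q)},\qquad |I|\le1,
\]
for a strictly concave scaling function $\zeta$. The standard continuous time models are the multifractal random measures (MRM) and random walks (MRW) of Bacry and Muzy \cite{BM}, and the fractional walks of Lude\~na \cite{L} and Abry \textit{et al.} \cite{ACCP}.

In the mixed asymptotic framework, $X$ is observed with step $2^{-n}$ over $[0,L]$, where $L=[2^{n\chi}]$ and $\chi>0$. With $\Delta_{k,n}=[k2^{-n},(k+1)2^{-n})$, the structure function and the ratio estimator are
\[
S_{L,n}(q)=\sum_{0\le k<L2^n}|X(\Delta_{k,n})|^q,\qquad
\tilde\zeta(q)=1+\log_2\frac{S_{L,n}(q)}{S_{L,n+1}(q)} .
\]
The same $L$ is used in both sums. The estimator was studied for dyadic cascades on a fixed interval by Ossiander and Waymire \cite{OW}. In the mixed framework, Bacry \textit{et al.} \cite{BGHM} and Duvernet \cite{D} showed that the structure function follows its mean only up to a critical order $q_\chi$.

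The closest work to ours is that of Lude\~na and Soulier \cite{LS}. They assume throughout that $q_\chi$ is smaller than the order $q_{\max}$ at which moments become infinite. They prove that $\tilde\zeta(q)$ is asymptotically normal if $2q<q_\chi$ for dyadic cascades, if $4q<q_\chi$ for the MRM (Theorem 3.4), and if $4q<q_\chi$ and $H<3/4$ for the fractional MRW (Theorem 4.4). We know of no later extension of these ranges.

Our aim is to obtain the limit law for all $q>0$ and all $H$, under the same standing assumption. Put $\alpha=\min(2,q_\chi/q)$, and let $\kappa$ be the exponent defined in \eqref{kappa} below. For the MRM and for the MRW with $H\le3/4$, the results are as follows.
\begin{center}
\begin{tabular}{lll}
order & size of the error & limit law\\ \hline
$2q<q_\chi$ & $2^{-n\kappa}$ & Gaussian\\
$2q=q_\chi$ & $2^{-n\kappa}$ & Gaussian, with the variance halved\\
$q_\chi/2<q<q_\chi$ & $n^{-1/(2\alpha)}2^{-n\kappa}$ & $\alpha$-stable\\
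$q=q_\chi$ & $n^{-1/2}$ & Cauchy\\
$q>q_\chi$ & $1$ & logarithm of a ratio of stable variables
\end{tabular}
\end{center}
For $H>3/4$ the table remains valid unless $\kappa\ge(1+\chi)(2-2H)$, in which case a Rosenblatt law appears. When the generator is lattice, the last three rates are unchanged, but convergence holds along subsequences. As in the mixed asymptotic results of \cite{LS}, we do not treat $\chi=0$ or $q<0$. We also leave aside the case $q_{\max}\le\min(2q,q_\chi)$, which their standing assumption excludes.

The succession of Gaussian and stable laws, with factors $1/2$ at the critical points, is known for sums of \emph{independent} random exponentials; see Bovier, Kurkova and L\"owe \cite{BKL}, Ben Arous, Bogachev and Molchanov \cite{BBM} and Kabluchko \cite{K}. Stable limits are also known for branching random walks \cite{IKM}, and Wong \cite{W} has obtained them for power variations of critical Gaussian chaos on a fixed domain. The role of $\chi$ in the extremes of cascades was pointed out by Muzy, Bacry and Kozhemyak \cite{MBK}. Here the terms are strongly dependent, they have both signs, and there is no tree structure. We use a martingale decomposition over scales in place of the fourth moment computation of \cite{LS}, and then an exact recursion obtained by cutting an interval in two. The recursion is in the spirit of Goldie's implicit renewal theory \cite{Go}, which Barral and Jin \cite{BJ} applied to the total mass of an MRM.

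Section \ref{mrm} deals with the MRM and Section \ref{mrw} with the MRW. The three models are treated together in the proofs of Section \ref{proofs}. Three technical lemmas are collected in the Appendix.

\section{Multifractal random measures}\label{mrm}

Let $P$ be an independently scattered, infinitely divisible random measure on $\mathbb R\times(0,\infty)$ with
\[
\E\,\e^{qP(A)}=\e^{\psi(q)\mu(A)},\qquad \mu(\dd s,\dd t)=t^{-2}\,\dd s\,\dd t .
\]
We assume that $P$ is not deterministic, so that $\psi$ is strictly convex. We also assume that $\psi$ is finite on $[0,q^*)$ for some $q^*>1$, that $\psi(1)=0$ and that $\psi'(1)<1$. Put
\[
A_l(u)=\{(s,t):t>l,\ |s-u|<(t\wedge1)/2\},\qquad w_l(u)=P(A_l(u)).
\]
By \cite{BM}, the MRM $M=\lim_{l\to0}\e^{w_l(u)}\dd u$ exists, $\E M(I)=|I|$, and $\E M([0,1])^r<\infty$ whenever $r-\psi(r)>1$. By the zero-one law, $M$ charges every interval.

We choose notation which will also serve for the walks. In this section $X=M$ and $H=\gamma=1$. For $l\le1$, the scaling property reads
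\begin{equation}\label{scal}
\{X(lI),\,I\subset[0,1]\}\law\{l^H\e^{\gamma\Omega_l}X(I),\,I\subset[0,1]\},\qquad \E\,\e^{r\Omega_l}=l^{-\psi(r)},
\end{equation}
with $\Omega_l$ independent of $X$. Set
\[
\phi(r)=\psi(\gamma r),\qquad \zeta(r)=rH-\phi(r),\qquad\tau(r)=\zeta(r)-1,\qquad q_{\max}=\sup\{r:\zeta(r)>1\}.
\]
Then $m(r)=\E|X([0,1])|^r$ is finite for $0<r<q_{\max}$. The function $r\phi'(r)-\phi(r)$ increases from $0$. Let $q_\chi$ be the solution in $(0,q_{\max})$ of
\[
r\phi'(r)-\phi(r)=1+\chi,
\]
and let $q_\chi=\infty$ if there is none. Fix $q>0$ and put
\[
\beta=\min(2q,q_\chi),\qquad\alpha=\beta/q\in(0,2].
\]
We assume throughout that
\begin{equation}\label{hyp}
\beta<q_{\max}.
\end{equation}
This holds for every $q$ under the assumption $q_\chi<q_{\max}$ of \cite{LS}. We exclude the trivial case $X=M$, $q=1$, where $\tilde\zeta(1)=1$. When $2q>q_\chi$, we assume except in Remark \ref{lattice} that $P$ is nonlattice, that is, $\Omega_{1/2}$ is not carried by an arithmetic progression.

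For $q\le q_\chi$, define
\begin{equation}\label{kappa}
\kappa=(1+\chi)(1-1/\alpha)-\{\phi(\beta)/\alpha-\phi(q)\}.
\end{equation}
If $q<q_\chi$, strict convexity gives $0<\phi(\beta)-\alpha\phi(q)<(\alpha-1)\{\beta\phi'(\beta)-\phi(\beta)\}$, hence $0<\kappa<(1+\chi)/2$. If $q=q_\chi$, then $\kappa=0$.

\medskip\noindent\textit{Consistency.} The first case of the next result goes back to \cite{D,LS}.

\begin{prop}\label{lln}
In probability, $L^{-1}2^{n\tau(q)}S_{L,n}(q)$ tends to $m(q)$ if $q<q_\chi$, and to $m(q)/2$ if $q=q_\chi$.
\end{prop}

\noindent\textit{Limit theorems.} Let $N=L2^n$ and
\begin{gather*}
D_{k,n}=x|X(\Delta_{k,n})|^q+y\{|X(\Delta_{2k,n+1})|^q+|X(\Delta_{2k+1,n+1})|^q\},\\
Y_n=\sum_{0\le k<2^n}D_{k,n},\qquad T_n=\sum_{0\le k<N}D_{k,n}=xS_{L,n}(q)+yS_{L,n+1}(q).
\end{gather*}
If $q\le q_\chi$ we take $(x,y)=(1,-2^{\tau(q)})$, so that $D_{k,n}$ is centered. If $q>q_\chi$, the pair $(x,y)\ne(0,0)$ is arbitrary. The normalizations are
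\[
s_n=2^{-n\tau(\beta)/\alpha},\qquad B_n=L^{1/\alpha}s_n,\qquad
b_n=\begin{cases}B_n&\text{if }\alpha=2,\\ n^{-1/(2\alpha)}B_n&\text{if }\alpha<2.\end{cases}
\]

\begin{prop}\label{main}
We have $T_n/b_n\to_d Z$, where $Z$ is as follows.
\begin{itemize}
\item If $2q\le q_\chi$, the limit $\Theta=\lim_n s_n^{-2}\E Y_n^2$ exists in $(0,\infty)$. The law of $Z$ is $\mathbf N(0,\Theta)$ if $2q<q_\chi$, and $\mathbf N(0,\Theta/2)$ if $2q=q_\chi$.
\item If $2q>q_\chi$, then $Z$ is strictly $\alpha$-stable: $\E\,\e^{\ii zZ}=\exp(-\Gamma z^\alpha)$ for $z>0$, where
\[
\Gamma=\frac1{\sqrt{2\pi q^2\phi''(\beta)\log2}}\ \lim_{n\to\infty}s_n^{-\alpha}\int_0^\infty\bigl(1-\E\,\e^{\ii rY_n}\bigr)\frac{\dd r}{r^{1+\alpha}} .
\]
This limit exists and $\operatorname{Re}\Gamma>0$.
\end{itemize}
\end{prop}

Both propositions are proved in Section \ref{proofs}. They give the law of the estimator.

\begin{theo}\label{thmrm}
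Let $Z$ be as in Proposition \ref{main}.
\begin{enumerate}
\item[(i)] If $2q\le q_\chi$, then $2^{n\kappa}\{\tilde\zeta(q)-\zeta(q)\}\to_d Z/(m(q)\log2)$.
\item[(ii)] If $q_\chi/2<q<q_\chi$, then $n^{1/(2\alpha)}2^{n\kappa}\{\tilde\zeta(q)-\zeta(q)\}\to_d Z/(m(q)\log2)$.
\item[(iii)] If $q=q_\chi$, then $\sqrt n\,\{\tilde\zeta(q)-\zeta(q)\}\to_d 2Z/(m(q)\log2)$.
\item[(iv)] If $q>q_\chi$, then $(S_{L,n}(q),S_{L,n+1}(q))/b_n$ converges in law to an $\alpha$-stable vector $(S,S')$ with positive components. Moreover $\tilde\zeta(q)\to_d1+\log_2(S/S')$, and this limit has no atoms.
\end{enumerate}
\end{theo}

\begin{proof}
For $q\le q_\chi$ we have
\[
\tilde\zeta(q)-\zeta(q)=-\log_2\bigl(1-T_n/S_{L,n}(q)\bigr),\qquad B_n\sim2^{-n\kappa}L2^{-n\tau(q)}.
\]
So (i)--(iii) follow from Propositions \ref{lln} and \ref{main}. For $q>q_\chi$, the Cram\'er--Wold device gives the joint convergence. Each nonzero combination $xS+yS'$ is a nondegenerate stable variable, and therefore has no atoms. Hence $S,S'>0$ and $\mathbb P(S=cS')=0$ for every $c$.
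\end{proof}

In case (i), $2\kappa=1+\chi-\psi(2q)+2\psi(q)$, which is the rate found in \cite{LS} for $4q<q_\chi$.

\begin{rem}\label{lattice}
Suppose that $2q>q_\chi$ and that $P$ is lattice, as in the log-Poisson model. The sequences in Proposition \ref{main} and in (ii)--(iv) are then tight, and none of their weak limit points has an atom. This is shown at the end of Section \ref{pfmain}.
\end{rem}

\begin{example}\label{lognormal}
For the log-normal MRM, $\psi(r)=\sigma^2r(r-1)/2$. If $\sigma^2(1+\chi)<2$, then $q_\chi=\sqrt{2(1+\chi)}/\sigma<q_{\max}$. With $u=q/q_\chi$, the exponent $\kappa/(1+\chi)$ equals $1/2-u^2$ for $u\le1/2$, and $(1-u)^2$ for $1/2\le u\le1$.
\end{example}

\section{Multifractal random walk}\label{mrw}

Each walk satisfies \eqref{scal}. We define $\phi$, $\zeta$, $q_{\max}$, $q_\chi$ and the other quantities of Section \ref{mrm} from its own values of $H$ and $\gamma$, and we keep the same assumptions.

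\subsection{The case $H=1/2$}

Given $M$, the process $X$ has independent centered Gaussian increments, and $X(I)$ has variance $M(I)$. Thus $H=\gamma=1/2$, and $q_\chi$ and $q_{\max}$ are twice those of $M$.

\begin{theo}\label{thbm}
Propositions \ref{lln} and \ref{main} and Theorem \ref{thmrm} hold for the MRW with $H=1/2$.
\end{theo}

In the present notation, Theorem 4.1 of \cite{LS} states the central limit theorem for $2q<q_\chi$. Its proof applies their Proposition 3.3 at order $q/2$, which is available only for $4q<q_\chi$. Theorem \ref{thbm} supplies the remaining part of that range, as well as the other regimes.

\subsection{Case $H>1/2$}

Let $1/2<H<1$, $h=2-2H$ and $\gamma=1$, and assume the existence condition $2H-\psi(2)>1$ of \cite{L}. Given $M$, the process $X$ is centered Gaussian, and $X(I)$ has variance
\[
a(I)^2=\int_I\int_I|u-v|^{-h}M(\dd u)M(\dd v).
\]
We call this the fractional case. Lemma \ref{moments} shows that $m(r)<\infty$ for $r<q_{\max}$ here too.

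We construct $X$ on the same half-plane as $M$, by a representation akin to the micropulses of \cite{CM}. Let $G$ be a Gaussian white noise with control measure $h(1+h)t^{-2-h}\dd s\,\dd t$, independent of $P$. Let $I_{s,t}=(s-t/2,s+t/2)$. The set of $(s,t)$ such that $u,v\in I_{s,t}$ has control measure $|u-v|^{-h}$. We may therefore take
\begin{equation}\label{repr}
X(I)=\int M(I\cap I_{s,t})\,G(\dd s,\dd t).
\end{equation}
The contribution of $\{t>l\}$ to this integral is $\int_I\xi_l\,\dd M$, where $\xi_l(u)=G(\{(s,t):t>l,\ u\in I_{s,t}\})$. The process $\xi_l$ is stationary. Its covariance $\Sigma_l(r)$ increases to $r^{-h}$ as $l\downarrow0$, and
\begin{equation}\label{cov}
\Sigma_l(r)=l^{-h}(1+h-hr/l),\qquad0\le r\le l.
\end{equation}
Let $R_l=\int_0^1\{\xi_l(u)^2-\Sigma_l(0)\}\dd u$. Then $\E R_lR_{l'}=2\int_0^1\int_0^1\Sigma_{l\vee l'}(|u-v|)^2\dd u\,\dd v$. If $H>3/4$, it follows that $R_l$ converges in $L^2$ as $l\to0$. The limit $R$ is the Rosenblatt variable of \cite{T,DM}, with variance $2/\{(4H-3)(2H-1)\}$.

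Let $c_q=\E|\mathbf N(0,1)|^q$. For $q<q_{\max}$, put
\[
\lambda=\tfrac q2\,c_q\,\E\bigl[a([0,1])^{q-2}M([0,1])^2\bigr].
\]
Since $0<M([0,1])\le a([0,1])$, we have $0<\lambda<\infty$.

\begin{prop}\label{frac}
Proposition \ref{lln} holds in the fractional case. Moreover:
\begin{enumerate}
\item[(i)] If $q\ge q_\chi$, or if $q<q_\chi$ and $\kappa<(1+\chi)h$, then Proposition \ref{main} holds.
\item[(ii)] If $q<q_\chi$ and $\kappa\ge(1+\chi)h$, then $H>3/4$ and
\[
L^{-1}2^{n\tau(q)}N^h\,T_n\to_d(1-2^{-h})\lambda R+Z'.
\]
If $\kappa=(1+\chi)h$ and $2q\le q_\chi$, then $Z'$ is independent of $R$ and has the Gaussian law described in Proposition \ref{main}. Otherwise $Z'=0$.
\end{enumerate}
\end{prop}

The proof of Theorem \ref{thmrm} now yields the following result.

\begin{theo}\label{thfrac}
Let $1/2<H<1$. In case (i) of Proposition \ref{frac}, and in particular for every $q$ if $H\le3/4$, the conclusions of Theorem \ref{thmrm} hold. In case (ii),
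\[
2^{n(1+\chi)(2-2H)}\{\tilde\zeta(q)-\zeta(q)\}\to_d\frac{(1-2^{2H-2})\lambda R+Z'}{m(q)\log2}.
\]
\end{theo}

Thus the estimator is asymptotically normal if and only if
\[
2q\le q_\chi\qquad\text{and}\qquad H<\frac34+\frac{\psi(2q)-2\psi(q)}{4(1+\chi)}.
\]
In the log-normal model, with $u=q/q_\chi$ as in Example \ref{lognormal}, the Rosenblatt regime begins at $H=3/4+u^2/2$ if $u\le1/2$, and at $H=1-(1-u)^2/2$ if $1/2\le u<1$.

\section{Proofs}\label{proofs}

From now on $X$ is any of the three processes. We write $\ep=2^{-n}$, and $l$ denotes a power of $2$. The positive constants $C$ and $\eta$ may change from line to line. Put $\theta=\min(1/2,h)$ in the fractional case, and $\theta=1/2$ in the other two.

For $l\le1$, let $\F_l$ be generated by $P$ and $G$ on $\{t>l\}$. For $l\ge1$, let $\G_l$ be generated by $G$ alone on $\{t>l\}$. Outside the fractional case $G$ is absent and $\G_l$ is trivial. When $H=1/2$, we write $X(\Delta_{k,n+1})=M(\Delta_{k,n+1})^{1/2}Z_k$ with independent standard Gaussian variables $Z_k$, and count $Z_k$ as noise attached to $\Delta_{k,n+1}$. We will use two properties of the chain
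\[
\F_\ep\supset\F_{2\ep}\supset\dots\supset\F_1\supset\G_1\supset\G_2\supset\cdots.
\]

\medskip\noindent\textit{Conditional independence.} Given $\F_l$ or $\G_l$, the increments of $X$ inside intervals at mutual distance at least $l$ depend on disjoint parts of the remaining noise. They are therefore conditionally independent. The same is true of the conditional expectations of functions of these increments, given a larger $\sigma$-field of the chain.

We combine this with the inequality of von Bahr and Esseen \cite{vBE}, applied to each residue class modulo $K+1$. If $1\le p\le2$, $K\ge1$, and the $U_k$ are centered and $K$-dependent given $\F$, then
\begin{equation}\label{vbe}
\E\Bigl[\Bigl|\sum U_k\Bigr|^p\Bigm|\F\Bigr]\le CK^{p-1}\sum\E\bigl[|U_k|^p\bigm|\F\bigr].
\end{equation}

\noindent\textit{Scaling.} For $l\le1$ we have $M=\e^{w_l}M_l$, where $M_l$ depends only on $P$ below height $l$. Let $0\le u\le\delta\le l$. Up to a null set, $A_l(u)$ is the disjoint union of $Q=A_l(0)\cap A_l(\delta)$, $A_l(u)\setminus A_l(0)$ and $A_l(u)\setminus A_l(\delta)$. Computing their measures gives
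\begin{equation}\label{levy}
w_l(u)=P(Q)+\Lambda_1(u/l)+\Lambda_2((\delta-u)/l),\qquad\mu(Q)=1-\log l-\delta/l .
\end{equation}
Here $\Lambda_1,\Lambda_2$ are L\'evy processes with Laplace exponent $\psi$, and the three terms are independent. With $\delta=l$ we get $w_l(l\,\cdot)\law\Omega_l+w_1$ on $[0,1]$. Also $\xi_l(l\,\cdot)\law l^{-h/2}\xi_1$, and the noise below height $l$ is a rescaled copy of the noise below height $1$. So \eqref{scal} respects the splitting of the noise at height $l$.

Let $V_{k,n}$ stand for either $D_{k,n}$ or $|X(\Delta_{k,n})|^q$. For $l=2^{-j}\ge\ep$ we obtain
\begin{equation}\label{scal2}
(V_{k,n})_{k<2^{n-j}}\law W_j\,(V_{k,n-j})_{k<2^{n-j}},\qquad
\E[V_{0,n}\mid\F_l]\law W_j\,\E[V_{0,n-j}\mid\F_1].
\end{equation}
The factor $W_j=(l^H\e^{\gamma\Omega_l})^q$ is independent of the other one, and $\E W_j^p=2^{-j\zeta(pq)}$.

\subsection{Moment bounds}

Let $1\le p\le2$ with $pq<q_{\max}$, and write $V_J=\sum_{k\in J}V_{k,n}$. Let $\theta'=\theta$ if $V$ is the centered variable $D$, and $\theta'=0$ if $V=|X|^q$. Put
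\[
\nu_p=\phi(pq)/p-\phi(q)+\theta'-1+1/p .
\]
By \eqref{vbe} and Lemma \ref{cond}(a,b), for $\ep\le l\le1$,
\begin{equation}\label{incr}
\begin{split}
\|V_J-\E[V_J\mid\F_\ep]\|_p&\le C|J|^{1/p}\ep^{\zeta(pq)/p},\\
\|\E[V_J\mid\F_l]-\E[V_J\mid\F_{2l}]\|_p&\le C|J|^{1/p}\ep^{\zeta(pq)/p}(\ep/l)^{\nu_p},
\end{split}
\end{equation}
where $\F_2$ is to be read as $\G_1$. If $|J|\le2^n$, the triangle inequality and Lemma \ref{cond} also give
\begin{equation}\label{top}
\|\E[V_J\mid\F_1]\|_p\le C|J|\ep^{\zeta(q)+\theta'}\le C|J|^{1/p}\ep^{\zeta(pq)/p+\nu_p}.
\end{equation}

For $V=|X|^q$ we have $\nu_p=\tau(q)-\tau(pq)/p$. Summing over $l$ yields
\begin{equation}\label{Sbound}
\|S_{1,n}(q)\|_p+L^{-1/p}\bigl\|S_{L,n}(q)-\E[S_{L,n}(q)\mid\G_1]\bigr\|_p\le C\sum_{j=0}^n2^{-j\tau(q)-(n-j)\tau(pq)/p}.
\end{equation}
The function $p\mapsto\chi(1/p-1)+\tau(q)-\tau(pq)/p$ vanishes at $1$, where its derivative is $q\phi'(q)-\phi(q)-1-\chi$. Hence, if $q<\min(q_\chi,q_{\max})$ and $p>1$ is close to $1$,
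\begin{equation}\label{small}
L^{1/p-1}2^{n\tau(q)}\sum_{j=0}^n2^{-j\tau(q)-(n-j)\tau(pq)/p}\to0 .
\end{equation}

Now take $V=D$. When $\alpha>1$, put
\[
d=\phi(\beta)/\alpha-\phi(q)>0,\qquad\rho=1-1/\alpha-\theta,\qquad\nu=\nu_\alpha=d-\rho .
\]
Until the end of Section \ref{pfmain} we assume that
\begin{equation}\label{short}
\alpha\le1\quad\text{or}\quad\nu>0 .
\end{equation}
This is automatic if $\theta=1/2$. For $J\subset[0,2^n)$ we then have
\begin{equation}\label{Dbound}
\E|D_J|^\alpha\le C|J|\ep\,s_n^\alpha,\qquad\text{and, if }\alpha>1,\quad\|\E[D_J\mid\F_l]\|_\alpha\le Cs_n(\ep/l)^\nu\quad(\ep\le l\le1).
\end{equation}
For $\alpha>1$, this follows by summing \eqref{incr} and \eqref{top}. For $\alpha\le1$, it follows from the subadditivity of $|\cdot|^\alpha$ and holds for every $(x,y)$.

Finally, suppose that $\beta=q_\chi$. The derivative of $\tau(r)/r$ at $\beta$ is $-\chi/\beta^2<0$. We can therefore fix $p_0\in[\alpha/2,\alpha)$, with $p_0>1$ if $\alpha>1$, such that
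\begin{equation}\label{gap}
g:=\frac{\alpha}{p_0}\,\tau(p_0q)-\tau(\beta)>0 .
\end{equation}

\subsection{Adjacent intervals}

In the fractional case, the sums over different unit intervals are coupled by the noise $G$ above height $1$. To compute the increments inside $[j,j+1)$, replace this part of $G$ in \eqref{repr} by an independent copy $G^{(j)}$, one for each $j$. Let $\tilde D_{k,n}$ be the resulting terms. Let $\tilde Y_{j,n}$ be their sum over $[j,j+1)$, and $\tilde T_n=\sum_{j<L}\tilde Y_{j,n}$. In the other two cases nothing is changed, and $\tilde T_n=T_n$.

The sequence $(\tilde Y_{j,n})_j$ is stationary, $1$-dependent and independent of $\G_1$, and each term has the law of $Y_n$. Let $\F_l^*$ be generated by $\F_l$ and all the copies. Conditional independence holds given $\F_l^*$, and \eqref{Dbound} holds within each unit interval.

For $n\ge1$, write $Y_n=Y_n'+Y_n''$ for the contributions of the two halves of $[0,1)$.

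\begin{lem}\label{inter}
Let $(U,U')$ be $(Y_n',Y_n'')$ or $(\tilde Y_{0,n},\tilde Y_{1,n})$. If $\alpha=2$, then $|\E UU'|\le C2^{-\eta n}s_n^2$. If $\beta=q_\chi$, then $\E|UU'|^{\alpha/2}\le C2^{-\eta n}s_n^\alpha$. For $\alpha\le1$, the pair $(x,y)$ may be arbitrary.
\end{lem}

\begin{proof}
Let $l=2^{-[\delta n]}$, with $\delta\in(0,1/2)$ to be chosen. Remove from $U$ the terms which lie within distance $l$ of the common endpoint, and call the rest $U_1$. By \eqref{Dbound} and the Cauchy--Schwarz inequality,
\[
\E|(U-U_1)U'|^{\alpha/2}\le Cl^{1/2}s_n^\alpha .
\]
The variables $U_1$ and $U'$ are independent given $\F_l^*$. If $\alpha=2$, \eqref{Dbound} gives $|\E U_1U'|\le Cs_n^2(\ep/l)^{2\nu}$, which proves the first claim.

For the second claim, by conditional independence and the Cauchy--Schwarz inequality, it is enough to show that
\begin{equation}\label{mixed}
\bigl\|\E[|D_J|^{\alpha/2}\mid\F_l]\bigr\|_2^2\le C2^{-\eta n}s_n^\alpha,\qquad J\subset[0,2^n).
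\end{equation}
Let $D^\circ=D_J$ if $\alpha\le1$. If $\alpha>1$, let $D^\circ=D_J-\E[D_J\mid\F_{\ep/l}]$. Then $\E|D_J-D^\circ|^\alpha\le Cl^{\alpha\nu}s_n^\alpha$ by \eqref{Dbound}. So it suffices to prove \eqref{mixed} for $D^\circ$.

Note that $\ep/l\le l$. By subadditivity if $\alpha\le1$, and by \eqref{vbe} otherwise,
\[
\E[|D^\circ|^{p_0}\mid\F_l]\le Cl^{-1}\sum_{k\in J}\E[|D_{k,n}|^{p_0}\mid\F_l].
\]
Apply Lemma \ref{cond}(a) at order $p_0q$ with exponent $\alpha/p_0$. The $L^{\alpha/p_0}$ norm of the right-hand side is at most $Cl^{-C}2^{-n\tau(p_0q)}$. Jensen's inequality and \eqref{gap} now give
\[
\bigl\|\E[|D^\circ|^{\alpha/2}\mid\F_l]\bigr\|_2^2\le\bigl\|\E[|D^\circ|^{p_0}\mid\F_l]\bigr\|_{\alpha/p_0}^{\alpha/p_0}\le Cl^{-C}2^{-ng}s_n^\alpha .
\]
The exponent of $l$ does not depend on $\delta$. Choosing $\delta$ small proves \eqref{mixed}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{pfmain}

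We prove, under \eqref{short}, that $\tilde T_n/b_n\to_dZ$. This is Proposition \ref{main} for the MRM and for $H=1/2$. Once the limits $\Theta$ and $\Gamma$ are known to exist, the inequalities $\Theta>0$ and $\operatorname{Re}\Gamma>0$ follow from Lemma \ref{lower}, because $\int_0^\infty(1-\cos ry)r^{-1-\alpha}\dd r$ is a positive multiple of $|y|^\alpha$.

\medskip\noindent\textit{The variance.} Let $\alpha=2$. Both $Y_n'$ and $Y_n''$ have the law of $W_1Y_{n-1}$. Therefore
\[
s_n^{-2}\E Y_n^2=s_{n-1}^{-2}\E Y_{n-1}^2+2s_n^{-2}\E Y_n'Y_n'' .
\]
By Lemma \ref{inter}, $\Theta$ exists, $\operatorname{var}\tilde T_n\sim\Theta B_n^2$, and
\begin{equation}\label{Theta}
\Theta=\E Y_0^2+2\sum_{j\ge1}s_j^{-2}\E Y_j'Y_j'' .
\end{equation}

\noindent\textit{The case $2q<q_\chi$.} A centered $1$-dependent triangular array is asymptotically normal as soon as it satisfies Lindeberg's condition relative to the variance of its row sums \cite[Theorem 1.1]{J}. We check this condition.

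Fix a power of two $K$, and let $Y^\circ=Y_n-\E[Y_n\mid\F_{K\ep}]$. By \eqref{Dbound}, $\E(Y_n-Y^\circ)^2\le CK^{-2\nu}s_n^2$. Split $Y^\circ$ into $K+1$ sums of conditionally independent centered terms. Symmetrization and Khintchine's inequality give, for $p>1$,
\[
\E|Y^\circ|^{2p}\le C_K\,\E\Bigl(\sum_{k<2^n}D_{k,n}^2\Bigr)^p\le C_K\bigl\{\|S_{1,n}(2q)\|_p^p+\|S_{1,n+1}(2q)\|_p^p\bigr\}.
\]
By \eqref{Sbound} and \eqref{small} at order $2q$, we have $LB_n^{-2p}\E|Y^\circ|^{2p}\to0$ for $p$ close to $1$. For $\delta>0$,
\[
Y_n^2\mathbf 1_{\{|Y_n|>\delta B_n\}}\le4(Y^\circ)^2\mathbf 1_{\{|Y^\circ|>\delta B_n/2\}}+4(Y_n-Y^\circ)^2 .
\]
Hence $\limsup_nLB_n^{-2}\E[Y_n^2;|Y_n|>\delta B_n]\le CK^{-2\nu}$. Letting $K\to\infty$ gives Lindeberg's condition.

\medskip\noindent\textit{Reduction to one interval.} From now on $\beta=q_\chi$. Let $z>0$, and let $b$ be either $b_n$ or $B_n$. Put $u_j=\exp(\ii z\tilde Y_{j,n}/b)-1$ and $f_j=\E\prod_{k<j}(1+u_k)$. By $1$-dependence,
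\[
f_{j+1}=f_j+f_{j-1}\E u_0+O(\E|u_0u_1|)=(1+\E u_0)f_j+O(|\E u_0|^2+\E|u_0u_1|).
\]
We have $|1+\E u_0|\le1$ and $|\e^{\ii t}-1|\le2|t|^{\alpha/2}$. Lemma \ref{inter} gives $L\E|u_0u_1|\le Cz^\alpha\sqrt n\,2^{-\eta n}$. Consequently, for any $c\in\mathbb C$,
\begin{equation}\label{reduce}
L\bigl(\E\,\e^{\ii zY_n/b}-1\bigr)\to c\quad\Longrightarrow\quad\E\,\e^{\ii z\tilde T_n/b}\to\e^{c}.
\end{equation}

\noindent\textit{The recursion.} Put $\varphi_0(r)=\E\,\e^{\ii rY_0}-1$, and for $j\ge1$ put
\[
\varphi_j(r)=\E\bigl[(\e^{\ii rY_j'}-1)(\e^{\ii rY_j''}-1)\bigr].
\]
Apply the identity $vv'-1=(v-1)+(v'-1)+(v-1)(v'-1)$ to the two halves of every dyadic interval. By stationarity and \eqref{scal2},
\begin{equation}\label{rec0}
\E\,\e^{\ii zY_n}-1=\sum_{j=0}^n2^{n-j}\,\E\varphi_j(zW_{n-j}).
\end{equation}
Define a tilted law by $\hat\E f(W_j)=2^{j\zeta(\beta)}\E[W_j^\alpha f(W_j)]$, and set $\Phi_j(r)=(s_jr)^{-\alpha}\varphi_j(r)$. Then \eqref{rec0} becomes
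\begin{equation}\label{rec}
L\bigl(\E\,\e^{\ii zY_n/b}-1\bigr)=(zB_n/b)^\alpha\sum_{j=0}^n\hat\E\,\Phi_j(zW_{n-j}/b).
\end{equation}
The functions $\Phi_j$ are continuous and vanish at infinity. By Lemma \ref{inter},
\begin{equation}\label{Phi}
\sup_{r>0}|\Phi_j(r)|\le C2^{-\eta j},\qquad j\ge1 .
\end{equation}

Under the tilted law, $\log W_j$ is distributed as a random walk at time $j$. Its steps have moments of all orders, with mean and variance
\[
\hat m=q\{\phi'(\beta)-H\}\log2,\qquad\hat v=q^2\phi''(\beta)\log2 .
\]
The equation defining $q_\chi$ reads $\chi-\tau(\beta)=\beta\{\phi'(\beta)-H\}$. It follows that
\begin{equation}\label{centre}
\log B_n=n\hat m+o(1).
\end{equation}
Thus, for fixed $j$, $n^{-1/2}\log(W_{n-j}/B_n)$ tends in law to $\mathbf N(0,\hat v)$ under the tilt. If $\Phi_0$ is bounded and each $\Phi_j$ has a limit at $0$, then \eqref{rec} and \eqref{Phi} give
\begin{equation}\label{half}
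L\bigl(\E\,\e^{\ii zY_n/B_n}-1\bigr)\to\frac{z^\alpha}2\sum_{j\ge0}\Phi_j(0+).
\end{equation}

\noindent\textit{The case $2q=q_\chi$.} Here $|\Phi_0|\le\E Y_0^2/2$ and $\Phi_0(0+)=-\E Y_0^2/2$. For $j\ge1$, $\Phi_j(0+)=-s_j^{-2}\E Y_j'Y_j''$. By \eqref{Theta}, the limit in \eqref{half} is $-z^2\Theta/4$. We conclude by \eqref{reduce}.

\medskip\noindent\textit{The case $2q>q_\chi$.} Choose $p\in(\alpha,2]$ with $pq<q_{\max}$, and with $p\le1$ if $\alpha<1$. Then $|\varphi_j(r)|\le C\min(1,2^{Cj}r^p)$. For $j\ge1$ this follows from $|\e^{\ii t}-1|\le2|t|^{p/2}$. For $j=0$ we use that $Y_0$ is centered when $\alpha\ge1$. Together with \eqref{Phi}, this gives, for all $j\ge0$,
\[
|\Phi_j(r)|\le C\min\{2^{-\eta j},\ 2^{Cj}r^{-\alpha},\ 2^{Cj}r^{p-\alpha}\},
\]
and hence
\begin{equation}\label{dri}
\sum_{k\in\mathbb Z}\ \sup_{k\le\log r\le k+1}|\Phi_j(r)|\le C(1+j)2^{-\eta j}.
\end{equation}
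By the Berry--Esseen bound, the tilted probability that $\log W_k$ lies in a given interval of length one is at most $C(1+k)^{-1/2}$. Using \eqref{dri} for $j\le n/2$ and \eqref{Phi} for $j>n/2$, we get
\begin{equation}\label{dom}
\sqrt n\,\hat\E|\Phi_j(zW_{n-j}/b_n)|\le C(1+j)2^{-\eta j},
\end{equation}
uniformly in $n\ge j$ and $z>0$.

We now use the local limit theorem of Stone \cite{S}. For a nonlattice walk $\mathcal S_k$ whose steps have mean $\hat m$ and variance $\hat v$, it gives $\sqrt{2\pi\hat vk}\,\mathbb P(\mathcal S_k-t_k\in I)\to|I|$ for every bounded interval $I$, whenever $t_k=k\hat m+o(\sqrt k)$. By \eqref{centre}, this applies with $t_k=\log(b_n/z)$ and $k=n-j$. The concentration bound and \eqref{dri} control the tails, so for each fixed $j$,
\[
\sqrt n\,\hat\E\,\Phi_j(zW_{n-j}/b_n)\to(2\pi\hat v)^{-1/2}\int_0^\infty\Phi_j(r)\frac{\dd r}r .
\]
Since $(B_n/b_n)^\alpha=\sqrt n$, \eqref{rec} and \eqref{dom} yield
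\[
L\bigl(\E\,\e^{\ii zY_n/b_n}-1\bigr)\to z^\alpha(2\pi\hat v)^{-1/2}\sum_{j\ge0}\int_0^\infty\Phi_j(r)\frac{\dd r}r .
\]
Integrating \eqref{rec0} against $z^{-1-\alpha}\dd z$ shows that the sum over $j\le n$ of these integrals is $s_n^{-\alpha}\int_0^\infty(\E\,\e^{\ii rY_n}-1)r^{-1-\alpha}\dd r$. So $\Gamma$ exists and the limit above is $-\Gamma z^\alpha$. We conclude by \eqref{reduce}.\qed

\begin{proof}[Proof of Remark \ref{lattice}]
Suppose that $\log W_1$ is carried by $c+\ell\mathbb Z$, with $\ell$ maximal. The bounds \eqref{dri} and \eqref{dom} remain valid. Every subsequence has a further subsequence along which $nc-\log b_n$ converges modulo $\ell$, say to $t$. Along it, the lattice local limit theorem shows that the left-hand side of \eqref{rec}, with $b=b_n$, tends to
\[
\frac{\ell z^\alpha}{\sqrt{2\pi\hat v}}\sum_{j\ge0}\ \sum_{u\in t-jc+\ell\mathbb Z}\Phi_j(z\e^u)
=\frac{\ell}{\sqrt{2\pi\hat v}}\lim_{k\to\infty}s_k^{-\alpha}\sum_{u\in t-kc+\ell\mathbb Z}\e^{-\alpha u}\bigl(\E\,\e^{\ii z\e^uY_k}-1\bigr).
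\]
The equality follows from \eqref{rec0}. The first expression is $O(z^\alpha)$ by \eqref{dri}, so $\tilde T_n/b_n$ converges in law along the subsequence. On any coset of $\ell\mathbb Z$, the sum $\sum_u\e^{-\alpha u}(1-\cos\e^uy)$ is at least $\eta|y|^\alpha$. By Lemma \ref{lower}, the real part of the second expression is at most $-\eta z^\alpha$. The limit law therefore has a density. The proof of Theorem \ref{thmrm} applies along the subsequence.
\end{proof}

\subsection{Proof of Proposition \ref{frac}, (i) and (ii)}

Given $P$, the increment $X(\Delta_{k,n})$ and its modified version are jointly Gaussian, each with variance $a(\Delta_{k,n})^2$. Their difference has variance at most $2\Sigma_1(0)M(\Delta_{k,n})^2\le C\ep^ha(\Delta_{k,n})^2$. Hence
\begin{equation}\label{couple}
\E|D_{k,n}-\tilde D_{k,n}|^\alpha\le C\ep^{\zeta(\beta)+\eta}.
\end{equation}
Note that $N\ep^{\zeta(\beta)}=B_n^\alpha$. If $\alpha\le1$, subadditivity gives, for every $(x,y)$,
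\begin{equation}\label{couple1}
\E|T_n-\tilde T_n|^\alpha\le C\ep^\eta B_n^\alpha .
\end{equation}
This proves (i) for $q\ge q_\chi$.

Now let $\alpha>1$. We first show that, if $\nu>0$,
\begin{equation}\label{couple2}
\bigl\|T_n-\tilde T_n-\E[T_n\mid\G_1]\bigr\|_\alpha\le C\ep^\eta B_n .
\end{equation}
Let $l=2^{[\delta n]}\ep$ with $\delta\in(0,1)$. The variable in \eqref{couple2} equals
\[
\bigl\{T_n-\tilde T_n-\E[T_n-\tilde T_n\mid\F_l^*]\bigr\}+\bigl\{\E[T_n\mid\F_l]-\E[T_n\mid\G_1]\bigr\}-\sum_{j<L}\E[\tilde Y_{j,n}\mid\F_l^*].
\]
By \eqref{vbe} and \eqref{couple}, the first term has norm at most $C(l/\ep)\ep^\eta B_n$. By \eqref{incr}, the second has norm at most $C(\ep/l)^\nu B_n$. The third is a sum of centered $1$-dependent variables, and it obeys the same bound by \eqref{vbe} and \eqref{Dbound}. Choosing $\delta$ small proves \eqref{couple2}.

It remains to study $\E[T_n\mid\G_1]$. Put $r_n=N^{1-\theta}\ep^{\zeta(q)}$. Direct computation gives
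\begin{equation}\label{compare}
r_n/B_n\sim2^{n\{\kappa-(1+\chi)\theta\}},\qquad\kappa-(1+\chi)\theta=(1+\chi)\rho-d,\qquad B_n\ep^\nu=r_nL^{-\rho}.
\end{equation}
In particular, $\kappa\le(1+\chi)\theta$ implies $\nu=d-\rho>0$. By Lemma \ref{cond}(c), $\|\E[D_{k,n}\mid\G_l]\|_2\le C\ep^{\zeta(q)}(\ep/l)^\theta$ for $l\ge1$. Using \eqref{vbe} and the triangle inequality respectively, we obtain
\begin{equation}\label{long}
\|\E[T_n\mid\G_l]-\E[T_n\mid\G_{2l}]\|_\alpha\le Cr_n(l/L)^\rho,\qquad\|\E[T_n\mid\G_l]\|_\alpha\le Cr_n(L/l)^\theta .
\end{equation}

\noindent\textit{The case $\kappa<(1+\chi)h$.} Since $\kappa<(1+\chi)/2$, we have $\kappa<(1+\chi)\theta$. Sum \eqref{long} over $1\le l\le L$ and use \eqref{compare}. This gives
\[
\|\E[T_n\mid\G_1]\|_\alpha\le Cn(B_n\ep^\nu+r_n)\le C\ep^\eta B_n .
\]
With \eqref{couple2}, we get $T_n=\tilde T_n+o_P(b_n)$, and (i) follows from Section \ref{pfmain}.

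\medskip\noindent\textit{The case $\kappa\ge(1+\chi)h$.} Now $h<1/2$, so $\theta=h$, and $\rho>0$ by \eqref{compare}. Fix $K\ge1$ and take $l\in(L/2K,L/K]$. By \eqref{long},
\[
\|\E[T_n\mid\G_1]-\E[T_n\mid\G_l]\|_\alpha\le Cr_nK^{-\rho}.
\]
Apply Lemma \ref{cond}(c) to each interval of generations $n$ and $n+1$, and add the errors by the triangle inequality. For fixed $K$, this gives in $L^2$
\[
r_n^{-1}\E[T_n\mid\G_l]=(1-2^{-h})\lambda\,L^{h-1}\int_0^L\{\xi_l(u)^2-\Sigma_l(0)\}\dd u+o(1).
\]
By scaling, $L^{h-1}$ times the integral has the law of $R_{l/L}$. Letting $n$ and then $K$ tend to infinity, we find that $r_n^{-1}\E[T_n\mid\G_1]\to_d(1-2^{-h})\lambda R$.

If $\kappa>(1+\chi)h$, then \eqref{incr} and \eqref{compare} give, whatever the sign of $\nu$,
\[
\|T_n-\E[T_n\mid\G_1]\|_\alpha\le Cn(B_n+B_n\ep^\nu)=o(r_n).
\]
If $\kappa=(1+\chi)h$, then $r_n\sim B_n$ and $\nu>0$, so \eqref{couple2} applies. The variable $\tilde T_n$ is independent of $\G_1$. By Section \ref{pfmain}, $\tilde T_n/B_n$ tends in law to $Z$ if $\alpha=2$, and to $0$ if $\alpha<2$. This proves (ii).\qed

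\subsection{Proof of Proposition \ref{lln}}

Let $q<q_\chi$. By \eqref{Sbound} and \eqref{small}, we may replace $S_{L,n}(q)$ by $\E[S_{L,n}(q)\mid\G_1]$. The latter equals $m(q)L2^{-n\tau(q)}$ outside the fractional case. In the fractional case it equals this quantity times $1+o_P(1)$, by Lemma \ref{cond}(c).

Let $q=q_\chi$, so that $\alpha=1$ and $B_n=L2^{-n\tau(q)}$. Take $(x,y)=(1,0)$. The bounds \eqref{reduce}--\eqref{half} and \eqref{couple1} did not use centering when $\alpha\le1$. We have $|\Phi_0|\le m(q)$ and $\Phi_0(0+)=\ii m(q)$. For $j\ge1$, $\Phi_j(0+)=0$, since $|\varphi_j(r)|\le C_jr^p$ for some $p>1$. By \eqref{half}, \eqref{reduce} and \eqref{couple1}, the characteristic function of $S_{L,n}(q)/B_n$ tends to $\exp(\ii zm(q)/2)$.\qed

\appendix
\setcounter{section}{1}
\setcounter{theo}{0}
\setcounter{equation}{0}
\section*{Appendix: Additional lemmas}

\noindent\textit{Moments of the fractional MRW.} The following criterion was conjectured for even orders in \cite[Remark 2.1]{L}. We prove it here because we need it for real orders.

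\begin{lem}\label{moments}
In the fractional case, $m(r)<\infty$ for $0<r<q_{\max}$.
\end{lem}

\begin{proof}
We may assume $r>2$, and then $\zeta(r)>1$ by concavity. Put $p=r/2$ and $\tau_M(s)=s-\psi(s)-1$. The inequalities $\zeta(2)>1$ and $\zeta(r)>1$ say that $\tau_M(2)>h$ and $\tau_M(r)/p>h$. Fix $c>h$ smaller than both numbers. It suffices to prove that
\begin{equation}\label{energy}
\Bigl\|\sum_{k<2^n}M(\Delta_{k,n})^2\Bigr\|_p\le C2^{-nc},
\end{equation}
because $a([0,1])^2\le C\sum_n2^{nh}\sum_{k<2^n}M(\Delta_{k,n})^2$.

Let $U_n=\ep^2\sum_{k<2^n}\sup_{\Delta_{k,n}}\e^{2w_\ep}$. By \eqref{levy} and Doob's inequality, $\E\sup_{[0,l]}\e^{sw_l}\le Cl^{-\psi(s)}$ for $s=2$ and $s=r$. By independence,
\[
\E\sup_{[0,l]}\e^{2(w_l-w_1)}\le\E\sup_{[0,l]}\e^{2w_l}\Big/\E\inf_{[0,1]}\e^{2w_1}\le Cl^{-\psi(2)}.
\]
By scaling, it follows that $\E[U_{n+j}\mid\F_\ep]\le C2^{-j\tau_M(2)}U_n$.

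Rosenthal's inequality \cite{Ro} for independent nonnegative variables states that $\|\sum V_k\|_p\le C_p\{\sum\E V_k+(\sum\E V_k^p)^{1/p}\}$. Group the terms of $U_{n+j}$ according to the intervals $\Delta_{k,n}$. Apply the inequality given $\F_\ep$ to the even and to the odd groups. We get
\[
\|U_{n+j}\|_p\le C2^{-j\tau_M(2)}\|U_n\|_p+C_j2^{-n\tau_M(r)/p},
\]
where $C$ does not depend on $j$. Taking $j$ large gives $\|U_n\|_p\le C2^{-nc}$.

Finally, $\sum_k\E[M(\Delta_{k,n})^2\mid\F_\ep]\le CU_n$ and $\sum_k\E M(\Delta_{k,n})^r=C2^{-n\tau_M(r)}$. One more application of Rosenthal's inequality gives \eqref{energy}.
\end{proof}

\noindent\textit{Conditional expectations.}

\begin{lem}\label{cond}
Let $1\le p\le2$, $q>0$, $pq<q_{\max}$ and $d_p=\phi(pq)/p-\phi(q)$. Let $(x,y)=(1,-2^{\tau(q)})$.
\begin{enumerate}
\item[(a)] For $\ep\le l\le1$, $\|\E[|X(\Delta_{0,n})|^q\mid\F_l]\|_p\le C\ep^{\zeta(q)}l^{-d_p}$.
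\item[(b)] For $\ep\le l\le1$, $\|\E[D_{0,n}\mid\F_l]\|_p\le C\ep^{\zeta(q)}l^{-d_p}(\ep/l)^\theta$.
\item[(c)] In the fractional case, for $l\ge1$,
\[
\E[|X(\Delta_{0,n})|^q\mid\G_l]=m(q)\ep^{\zeta(q)}+\lambda\ep^{\zeta(q)+h-1}\int_0^\ep\{\xi_l(u)^2-\Sigma_l(0)\}\dd u+O_{L^2}\bigl(\ep^{\zeta(q)}(\ep/l)^{h+\theta}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (c). Write $\Delta=\Delta_{0,n}$ and $a=a(\Delta)$. The symbol $\Xi$ denotes $\G_l$-measurable variables whose moments of each order are bounded uniformly in $n$ and $l$. Given $P$ and $\G_l$, the variable $X(\Delta)/a$ is Gaussian with mean $\omega$ and variance $1-v$, where
\[
\omega=a^{-1}\int_\Delta\xi_l\,\dd M,\qquad v=a^{-2}\int_\Delta\int_\Delta\Sigma_l(|u-u'|)M(\dd u)M(\dd u')\in[0,1].
\]
By \eqref{cov}, $\xi_l-\xi_l(0)$ is a Brownian motion on $[0,l]$, and its oscillation on $\Delta$ is at most $l^{-h/2}(\ep/l)^{1/2}\Xi$. Moreover $M(\Delta)^2\le\ep^ha^2$. Therefore $\omega^2+v\le(\ep/l)^h\Xi$, and
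\[
\omega^2-v=\frac{M(\Delta)^2}{\ep a^2}\int_\Delta\{\xi_l^2-\Sigma_l(0)\}\dd u+O\bigl((\ep/l)^{h+1/2}\Xi\bigr).
\]
The function $(\omega,v)\mapsto\E|\mathbf N(\omega,1-v)|^q$ is smooth for $v<1$ and even in $\omega$. Since $c_{q+2}=(q+1)c_q$, it equals
\[
c_q+\tfrac q2c_q(\omega^2-v)+O(v^2+\omega^4+|\omega|^{q\vee4})
\]
on $\mathbb R\times[0,1]$. It follows that
\begin{equation}\label{taylor}
\E[|X(\Delta)|^q\mid P,\G_l]=c_qa^q+\tfrac q2c_q\,\frac{a^{q-2}M(\Delta)^2}{\ep}\int_\Delta\{\xi_l^2-\Sigma_l(0)\}\dd u+O\bigl(a^q(\ep/l)^{h+\theta}\Xi\bigr).
\end{equation}
By scaling, $\frac q2c_q\E[a^{q-2}M(\Delta)^2]=\lambda\ep^{\zeta(q)+h}$. Integrating over $P$ gives (c).

For (a) and (b), \eqref{scal2} reduces the proof to the case $l=1$. Put $a=M$ for the MRM (with $c_q$ replaced by $1$), and $a=M^{1/2}$ for $H=1/2$. In all three cases $\E[|X(\Delta)|^q\mid P]=c_qa(\Delta)^q$, and $a$ is increasing and homogeneous of degree $\gamma$ in $M$. Let $a_1$ be the same functional of $M_1$. It is independent of $\F_1$.

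Now let $\Delta$ be any of the three intervals which occur in $D_{0,n}$. Since $a(\Delta)^q\ge a_1(\Delta)^q\inf_{[0,1]}\e^{\gamma qw_1}$, we have $\E a_1(\Delta)^q\le C\ep^{\zeta(q)}$. Use \eqref{levy} with $l=1$ and $\delta=\ep$, and put $E_Q=\e^{\gamma qP(Q)}$. Then
\[
|a(\Delta)^q-E_Qa_1(\Delta)^q|\le\Pi\,E_Qa_1(\Delta)^q,\qquad\Pi=\sup_{u\le\ep}\bigl|\e^{\gamma q\{\Lambda_1(u)+\Lambda_2(\ep-u)\}}-1\bigr|.
\]
We claim that $\|\Pi\|_p\le C\ep^{1/2}$. For $z\ge0$ we have $|z-1|^p\le C\{|z^{p/2}-1|^p+|z^{p/2}-1|^2\}$. Doob's inequality gives $\E\sup_{u\le\ep}|\e^{\gamma pq\Lambda_1(u)/2}-1|^2\le C\ep$, since $\phi(pq)<\infty$. The claim follows by independence of $\Lambda_1$ and $\Lambda_2$.

As $E_Q$ is bounded in $L^p$ and independent of $\Pi$, we obtain
\[
\E[a(\Delta)^q\mid\F_1]=E_Q\,\E a_1(\Delta)^q+O_{L^p}(\ep^{\zeta(q)+1/2}).
\]
Taking expectations expresses $\E a_1(\Delta)^q$ in terms of $\E a(\Delta)^q$. In the fractional case, \eqref{taylor} shows that passing from $c_qa^q$ to $|X|^q$ adds an error $O_{L^p}(\ep^{\zeta(q)+h})$. In all cases,
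\[
\E[|X(\Delta)|^q\mid\F_1]=\frac{E_Q}{\E E_Q}\,\E|X(\Delta)|^q+O_{L^p}(\ep^{\zeta(q)+\theta}).
\]
This gives (a). The set $Q$ is the same for the three intervals and $\E D_{0,n}=0$, so the main terms cancel in $D_{0,n}$. This gives (b).
\end{proof}

\noindent\textit{Nondegeneracy.}

\begin{lem}\label{lower}
Under the assumptions of Section \ref{mrm}, for each of the three models and whether or not $P$ is lattice, $\inf_ns_n^{-\alpha}\E|Y_n|^\alpha>0$.
\end{lem}

\begin{proof}
Call $\{(s,t):I_{s,t}\subset I\}$ the triangle over $I$. The noise in this triangle affects only the increments inside $I$. Resample independently all the noise in the triangles over the intervals $\Delta_{k,n}$, including the variables $Z_k$ if $H=1/2$. Let $D_{k,n}'$ be the new terms, and $\hat D_{k,n}=D_{k,n}-D_{k,n}'$. Given the noise which was not resampled, the $\hat D_{k,n}$ are independent and symmetric. The triangles lie below height $\ep$, so scaling gives
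\[
\sum_{k<2^n}\E|\hat D_{k,n}|^\alpha=c\,s_n^\alpha,\qquad c=\E|\hat D_{0,0}|^\alpha .
\]
Suppose for the moment that $c>0$. If $\alpha=2$, then $4\E Y_n^2\ge\E(\sum_k\hat D_{k,n})^2=cs_n^2$, as required.

Let $\alpha<2$, so that $\beta=q_\chi$, and put $D^*=\max_k|\hat D_{k,n}|$. L\'evy's inequality gives $\E(D^*)^\alpha\le8\E|Y_n|^\alpha$. By H\"older's inequality,
\[
c\,s_n^\alpha\le\E\Bigl[(D^*)^{\alpha-p_0}\sum_k|\hat D_{k,n}|^{p_0}\Bigr]\le\{\E(D^*)^\alpha\}^{1-p_0/\alpha}\,\Bigl\|\sum_k|\hat D_{k,n}|^{p_0}\Bigr\|_{\alpha/p_0}.
\]
Apply \eqref{Sbound} at order $p_0q$ with exponent $\alpha/p_0$. By \eqref{gap}, the sum there is dominated by its term $j=0$, so the last norm is at most $Cs_n^{p_0}$. Hence $\E(D^*)^\alpha\ge\eta s_n^\alpha$.

It remains to prove that $c>0$. Write
\[
D_{0,0}=x|u+v|^q+y(|u|^q+|v|^q),\qquad u=X([0,1/2)),\quad v=X([1/2,1)).
\]
If $c=0$, then $D_{0,0}$ is a function of the noise which was not resampled. Its conditional law given any larger $\sigma$-field is then degenerate. We show that this is impossible.

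For the walks, condition on $P$ and, if $H>1/2$, on $G$ outside the triangles over the two halves. Then $u$ and $v$ are independent Gaussian variables with positive variances. The continuous function $D_{0,0}$ of $(u,v)$ takes the values $0$, $x+y$ and $2y$ at $(0,0)$, $(1,0)$ and $(1,-1)$. It is not constant, which is a contradiction.

For the MRM, condition on $P$ outside the triangles over $[0,1/4)$ and $[1/4,1/2)$. Then $v>0$ is fixed, and $u=u_1+u_2$ is the sum of the independent masses of these two intervals. Since $q\ne1$, the function $u\mapsto x(u+v)^q+yu^q$ has at most one critical point in $(0,\infty)$, so it takes each value at most twice. It is thus enough to show that $u_1$ and $u_2$ are nondegenerate, since the support of $u$ then contains at least three points.

Let $Q$ be a compact rectangle inside the triangle over $[0,1/4)$, and condition on $P$ outside $Q$. Then $u_1=\int_0^{1/4}\e^{P(Q\cap A_0(t))}M^Q(\dd t)$, where the measure $M^Q$ is fixed and charges every interval. For small $s>0$, the conditional covariance of $u_1$ and $\e^{sP(Q)}$ is
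\[
\e^{\mu(Q)\psi(s)}\int_0^{1/4}\bigl(\e^{\mu(Q\cap A_0(t))\{\psi(1+s)-\psi(s)\}}-1\bigr)M^Q(\dd t).
\]
This is positive, because $\psi(1+s)-\psi(s)>\psi(1)-\psi(0)=0$. So $u_1$ is nondegenerate, and the same argument applies to $u_2$.
\end{proof}

\end{document}
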